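# Piecemeal depth-first search is an optimal online algorithm for energy-constrained tree exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A robot must visit every vertex of an unknown weighted tree using closed routes from the root, each of length at most $B$. Das, Dereniowski and Uznański proved that greedily cutting any depth-first traversal into routes is 10-competitive, both for the number of routes and for their total length. They noted a lower bound of $3/2$ and asked whether this algorithm is best possible. We show that it is. It uses at most $2\,\mathrm{OPT}-1$ routes, and it traverses each edge at most twice as often as any feasible solution does. For every value of $\mathrm{OPT}$, no online algorithm has a better guarantee on the number of routes, even with randomization. The optimal competitive ratio is exactly 2 for both objectives.

## 1. Introduction

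### The problem

Let $T$ be a tree with root $r$, at least one edge, and positive edge weights. Write $d(v)$ for the distance from $r$ to $v$. We are given a budget $B$ with $d(v)\le B/2$ for all $v$.

A *route* is a closed walk from $r$ of length at most $B$. A *strategy* $\mathcal S$ is a sequence of routes that together visit every vertex. We use the following notation:

- $|\mathcal S|$ is the number of routes, and $\mathrm{OPT}$ is its minimum over all strategies.
- $\operatorname{len}(\mathcal S)$ is the total length of the routes, and $\mathrm{LOPT}$ is its minimum over all strategies.
- $N_{\mathcal S}(v)$ is the number of routes that visit $v$.

An *online* algorithm knows $B$ and has unlimited memory. On visiting a vertex it sees the incident edges, their weights and their local port numbers. Randomized algorithms are evaluated in expectation on a fixed input, that is, against an oblivious adversary.

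*Piecemeal depth-first search* (PDFS) [3] is defined as follows. Let $(v_0,\dots,v_z)$ be any depth-first tour of $T$, with $v_0=v_z=r$, and let $j_0=0$. Route $R_i$ goes directly from $r$ to $v_{j_{i-1}}$, follows the tour to $v_{j_i}$, and returns directly to $r$. Here $j_i\le z$ is the largest index for which this walk has length at most $B$. The process ends when $j_i=z$. Since the tour is arbitrary, PDFS can be executed online.

### Previous results

Das, Dereniowski and Uznański [3, Theorems 1 and 2] proved
$$|\mathrm{PDFS}|\le 10\,\mathrm{OPT},\qquad \operatorname{len}(\mathrm{PDFS})\le 10\,\mathrm{LOPT}.$$
They observed a lower bound of $3/2$ for online algorithms and asked whether PDFS is the best possible algorithm. I know of no later improvement of either bound. Earlier piecemeal algorithms for general graphs, such as that of Duncan, Kobourov and Kumar [5], require $B/2$ to exceed the radius by a constant factor.

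When the tree is known, minimizing the number of routes is distance-constrained vehicle routing on trees. Sindelar, Sitaraman and Shenoy [8] gave a 3-approximation, and Nagarajan and Ravi [7] gave a 2-approximation. Dufay, Mathieu and Zhou [4] achieved ratio $1.691\ldots+\varepsilon$ for integer weights, in time polynomial in $B$ and the size of the tree. These algorithms need the tree in advance, and their guarantees do not apply to PDFS.

### New results

**Theorem 1.** For every tree, budget and depth-first tour:

1. $|\mathrm{PDFS}|\le 2\lceil \mathrm{LOPT}/B\rceil-1\le 2\,\mathrm{OPT}-1$.
2. $N_{\mathrm{PDFS}}(v)\le 2N_{\mathcal S}(v)$ for every strategy $\mathcal S$ and every vertex $v$.
3. $\operatorname{len}(\mathrm{PDFS})\le 2\,\mathrm{LOPT}$.

A *spider* is a union of paths, called *legs*, that start at the root and are otherwise disjoint.

**Theorem 2.** Let $n\ge1$ and $M\ge 6n$ be integers, and let $B=4M$. For every deterministic online algorithm there is a unit-weight spider of height at most $B/4+2n$ with $\mathrm{OPT}=n$ on which the algorithm uses at least $2n-1$ routes.

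**Theorem 3.** For every integer $n\ge1$ and every $\varepsilon>0$, there are a budget and a unit-weight tree with $\mathrm{OPT}=n$ and the following property. For every randomized online algorithm, some port numbering of the tree forces

- at least $2n-1-\varepsilon$ routes in expectation, and
- expected total length at least $(2-1/n-\varepsilon)\,\mathrm{LOPT}$.

This holds even if the algorithm knows the tree up to isomorphism.

**Corollary.** For both objectives, the optimal deterministic and randomized competitive ratios equal 2, and PDFS attains them. For the number of routes, the optimal online guarantee is exactly $2\,\mathrm{OPT}-1$ for every value of $\mathrm{OPT}$.

Since $n$ is arbitrary, allowing an additive constant in the definition of competitiveness does not change the ratio. We do not improve the offline ratio of [4]. Theorem 3 shows that no online algorithm can match it.

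On a star, PDFS is the Next Fit algorithm for bin packing. Theorem 1 therefore says that the classical factor 2 for Next Fit [6] extends without loss to all trees. The classical volume argument does not suffice here, because routes share paths and can spend almost all of their budget on edges that are already explored. We instead compare PDFS with a bottom-up counting bound, using an invariant that tracks the rounding error of that bound (Lemma 6).

## 2. Proof of Theorem 1

### 2.1 Notation

Put $C=B/2$. As in [3], the *potential* of a vertex is $\varphi(v)=C-d(v)$. A *leaf* is a vertex without children. Every vertex that is not a leaf has positive potential.

Let $T_v$ be the subtree consisting of $v$ and its descendants. For $v\ne r$, let $\omega_v$ be the weight of the edge from $v$ to its parent. We write $x^+=\max(x,0)$.

A closed walk in a tree traverses each edge that it uses at least twice. Hence the edges used by one route have total weight at most $C$, and every strategy satisfies
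$$\operatorname{len}(\mathcal S)\ge 2\sum_{v\ne r}\omega_vN_{\mathcal S}(v).\tag{1}$$

For a nonempty set $X$ of leaves, let $w(X)$ be the weight of the union of their paths to the root. One route can visit all of $X$ if and only if $w(X)\le C$.

Order the leaves, and the children of each vertex, as they appear in the depth-first tour. Let $[f,g]$ denote the set of leaves from $f$ to $g$ inclusive. The leaves of any $T_v$ form such an interval.

### 2.2 Marked leaves

Let $R_1,\dots,R_k$ be the routes of PDFS. Let $f_i$ be the first leaf on the tour after index $j_{i-1}$. We call these leaves *marked*, and write $m(v)$ for the number of marked leaves in $T_v$.

**Lemma 4.**

- (a) PDFS satisfies (1) with equality.
- (b) $f_1<\dots<f_k$, and $w([f_i,f_{i+1}])>C$ for every $i<k$.
- (c) $N_{\mathrm{PDFS}}(v)\le m(v)+1$ for every $v$.

*Proof.* For $t\ge j_{i-1}$, let $F_i(t)$ be the length of the walk that goes from $r$ to $v_{j_{i-1}}$, follows the tour to $v_t$, and returns to $r$. Let $U_i(t)$ be the union of the root paths of $v_{j_{i-1}},\dots,v_t$.

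An upward step of the tour changes neither $F_i$ nor $U_i$. A downward step adds one new edge to $U_i$ and twice its weight to $F_i$. So $F_i(t)$ is twice the weight of $U_i(t)$. Taking $t=j_i$ proves (a).

The step following index $j_{i-1}$ is downward. This is clear for $i=1$, and for $i>1$ it follows from the maximality of $j_{i-1}$. The tour therefore descends directly from $v_{j_{i-1}}$ to $f_i$. There $F_i$ equals $2d(f_i)\le B$, so $R_i$ follows the tour at least as far as $f_i$. This gives $f_1<\dots<f_k$.

Every vertex on the tour between two consecutive leaves lies on the root path of one of them. For $i<k$, let $t$ be the index of $f_{i+1}$. Then $U_i(t)$ is exactly the union of the root paths of the leaves in $[f_i,f_{i+1}]$. Since $t>j_i$, we have $F_i(t)>B$. This proves (b).

Finally, let $I$ be the interval of leaves of $T_v$, and suppose that $R_i$ visits $v$. By the previous paragraph, $I$ meets $[f_i,f_{i+1}]$ if $i<k$, and $I$ contains a leaf $\ge f_k$ if $i=k$. So either $f_i\in I$, or $f_i$ is the last marked leaf before $I$. At most $m(v)+1$ indices $i$ qualify. ∎

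### 2.3 A lower bound for every strategy

Define positive integers $\nu(v)$ from the leaves upward. Put $\nu(v)=1$ if $v$ is a leaf, and otherwise put
$$\nu(v)=\left\lceil\frac{1}{\varphi(v)}\sum_{u\in T_v\setminus\{v\}}\omega_u\,\nu(u)\right\rceil .$$
A bottom-up fractional packing bound of this kind is used in [8]. We prove the property that we need.

**Lemma 5.** Every strategy $\mathcal S$ has $N_{\mathcal S}(v)\ge\nu(v)$ for all $v$. Moreover, $\nu(r)\le\lceil \mathrm{LOPT}/B\rceil\le \mathrm{OPT}$.

*Proof.* The first claim is clear for leaves. Let $v$ be any other vertex, and assume the claim for its proper descendants. A route that visits $v$ uses the whole path from $r$ to $v$. The edges it uses inside $T_v$ therefore weigh at most $\varphi(v)$. Summing over routes gives
$$N_{\mathcal S}(v)\,\varphi(v)\ \ge\sum_{u\in T_v\setminus\{v\}}\omega_uN_{\mathcal S}(u)\ \ge\sum_{u\in T_v\setminus\{v\}}\omega_u\nu(u).$$
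Since $N_{\mathcal S}(v)$ is an integer, it is at least $\nu(v)$.

By (1), it follows that $\sum_{u\ne r}\omega_u\nu(u)\le \mathrm{LOPT}/2$. As $\varphi(r)=B/2$, we get $\nu(r)\le\lceil\mathrm{LOPT}/B\rceil$. Finally, $\mathrm{LOPT}\le B\cdot\mathrm{OPT}$. ∎

### 2.4 The invariant

Our goal is the inequality $m(v)\le2\nu(v)-1$. We prove a stronger statement by induction over parts of subtrees.

A *piece* with *top* $v$ is one of the following:

- the single vertex $v$, if $v$ is a leaf;
- the subtree formed by $v$, a nonempty set of consecutive children of $v$, and all their descendants.

In particular, every $T_v$ is a piece. For a piece $P$ with top $v$, define its *load*
$$\lambda(P)=\sum_{u\in P\setminus\{v\}}\omega_u\nu(u).$$
Put $\nu(P)=1$ if $P$ is a single leaf, and $\nu(P)=\lceil\lambda(P)/\varphi(v)\rceil$ otherwise. Thus $\nu(T_v)=\nu(v)$. The *slack* of $P$ is
$$s(P)=\nu(P)\varphi(v)-\lambda(P).$$
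We have $0\le s(P)\le\varphi(v)$, and $s(P)<\varphi(v)$ unless $P$ is a single leaf.

Let $m(P)$ be the number of marked leaves in $P$, and put
$$D(P)=2\nu(P)-1-m(P).$$

Suppose $m(P)\ge1$. The *head* of $P$ is the set of its leaves up to and including its first marked leaf. The *tail* is the set of its leaves from its last marked leaf onward, again inclusive. Put
$$a(P)=\bigl(C-w(\text{head})\bigr)^+,\qquad b(P)=\bigl(C-w(\text{tail})\bigr)^+ .$$

**Lemma 6.** Every piece that contains a marked leaf satisfies:

- (I0) $D\ge0$.
- (I1) If $D=0$, then $a\ge s$ and $b\ge s$.
- (I2) If $D=1$, then $a+b\ge s$.

*Proof.* We use induction on the number of edges of the piece $P$. Let $v$ be its top and put $p=\varphi(v)$. There is nothing more to check once we know that $D\ge2$.

**Case 1: $P$ is a single leaf.** Then $\nu=m=1$, $D=0$ and $a=b=s=p$.

**Case 2: $v$ has exactly one child $u$ in $P$.** Since $p=\varphi(u)+\omega_u$,
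$$\lambda(P)=\lambda(T_u)+\omega_u\nu(u)=\nu(u)\,p-s(T_u).$$
Also $0\le s(T_u)\le\varphi(u)<p$. Hence $\nu(P)=\nu(T_u)$ and $s(P)=s(T_u)$. The two pieces have the same leaves, so they also have the same $m$, $a$, $b$ and $D$. The claim follows by induction.

**Case 3: $v$ has at least two children in $P$.** Split these children into a nonempty prefix and a nonempty suffix. This gives smaller pieces $P_1,P_2$ with top $v$, whose parameters we denote by subscripts. We have $\lambda=\lambda_1+\lambda_2$ and $0\le s_1,s_2<p$. Therefore
$$\nu=\nu_1+\nu_2-c,\qquad s=s_1+s_2-cp,\tag{2}$$
where $c=1$ if $s_1+s_2\ge p$, and $c=0$ otherwise.

The only property of the marks that we use is that $w([f,g])>C$ for consecutive marked leaves $f,g$. This property and the claim are both unchanged if we reverse the order and exchange $a$ with $b$. We may therefore use left–right symmetry.

**Case 3a: only one of $P_1,P_2$ contains a marked leaf.** By symmetry, assume it is $P_2$. Then $m=m_2$. By (2) and $\nu_1\ge1$, we have $\nu\ge\nu_2$. If $\nu>\nu_2$, then $D\ge D_2+2\ge2$.

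Suppose $\nu=\nu_2$. Then $D=D_2$ and $s=s_2-\lambda_1$. The tail of $P$ is the tail of $P_2$. The head of $P$ is the head of $P_2$ together with all leaves of $P_1$. Adding these leaves increases $w$ by the total edge weight of $P_1$, which is at most $\lambda_1$. Thus
$$a\ge a_2-\lambda_1,\qquad b=b_2,\qquad s=s_2-\lambda_1 .$$
None of $a-s$, $b-s$ and $a+b-s$ is smaller for $P$ than for $P_2$. So (I0)–(I2) pass from $P_2$ to $P$.

**Case 3b: both pieces contain a marked leaf.** Then $m=m_1+m_2$, and
$$a=a_1,\qquad b=b_2,\qquad D=D_1+D_2+1-2c.\tag{3}$$

Let $X$ be the tail of $P_1$ and $Y$ the head of $P_2$. Their union is an interval $[f_i,f_{i+1}]$. The root paths of $X$ and those of $Y$ overlap exactly in the path from $r$ to $v$. Lemma 4(b) gives
$$w(X)+w(Y)-d(v)>C,$$
or equivalently $(C-w(X))+(C-w(Y))<p$. Each of these two summands is itself less than $p$, because $w(X),w(Y)>d(v)$. Since also $p>0$, the inequality survives taking positive parts:
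$$b_1+a_2<p.\tag{4}$$

*Suppose $c=0$.* By (3), $D\ge1$. If $D=1$, then $D_1=D_2=0$, and (I1) gives
$$a+b=a_1+b_2\ge s_1+s_2=s.$$

*Suppose $c=1$.* Then $D=D_1+D_2-1$ and $s=s_1+s_2-p\le s_1$. If $D_1+D_2\ge3$, then $D\ge2$. By symmetry assume $D_1\le D_2$. Four possibilities remain.

- $(D_1,D_2)=(0,0)$. By (I1) and (4), $s_1+s_2\le b_1+a_2<p$. This contradicts $c=1$, so this case does not occur.

- $(D_1,D_2)=(0,1)$, so $D=0$. By (I1) for $P_1$, we have $a=a_1\ge s_1\ge s$. By (I2) for $P_2$, then (4), then (I1) for $P_1$,
$$b=b_2\ge s_2-a_2>s_2+b_1-p\ge s_2+s_1-p=s.$$

- $(D_1,D_2)=(0,2)$, so $D=1$. By (I1) for $P_1$, we have $a+b\ge a_1\ge s_1\ge s$.

- $(D_1,D_2)=(1,1)$, so $D=1$. By (I2) for both pieces and (4),
$$a+b=a_1+b_2\ge(s_1-b_1)+(s_2-a_2)>s_1+s_2-p=s.$$

So (I0)–(I2) hold in every case. ∎

### 2.5 Completing the proof

For every vertex $v$,
$$m(v)\le2\nu(v)-1.\tag{5}$$
This is (I0) for $T_v$ if $m(v)\ge1$, and it is trivial if $m(v)=0$.

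At the root, (5) and Lemma 5 give
$$|\mathrm{PDFS}|=m(r)\le2\nu(r)-1\le2\lceil\mathrm{LOPT}/B\rceil-1\le2\,\mathrm{OPT}-1.$$

For any vertex $v$ and strategy $\mathcal S$, Lemma 4(c), (5) and Lemma 5 give
$$N_{\mathrm{PDFS}}(v)\le m(v)+1\le2\nu(v)\le2N_{\mathcal S}(v).$$

Now take $\mathcal S$ of minimum total length. By Lemma 4(a) and (1),
$$\operatorname{len}(\mathrm{PDFS})=2\sum_{v\ne r}\omega_vN_{\mathrm{PDFS}}(v)\le4\sum_{v\ne r}\omega_vN_{\mathcal S}(v)\le2\,\mathrm{LOPT}.$$
This proves Theorem 1. ∎

## 3. Proof of Theorem 2

Here $C=2M$. The spider has $N=2n-1$ legs, and an adversary chooses their lengths during the execution. Put $h_0=M-N$. Since $M>3N$,
$$3h_0>C.\tag{6}$$

**The adversary.** The adversary keeps a threshold $h$, initially $h_0$. All legs start *undecided*. A vertex at depth less than $h$ on an undecided leg is shown to have one child. An *event* occurs when the robot reaches depth $h$ on an undecided leg. That leg is then decided as follows.

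- At the first event of a route, the leg ends at the current vertex. It is called *short* and has length $h$. The adversary then increases $h$ by one.
- At the second event of a route, the leg is called *long*. It receives length $C-x+1$, where $x$ is the length of the short leg created in the same route.

Different events occur on different legs and at depth at least $h_0$. By (6), no route has a third event.

The short legs receive the consecutive lengths $h_0,h_0+1,\dots$. These are at most $M-1$, and $h\le M$ throughout. Long legs have lengths between $M+2$ and $M+2n$, so a long leg extends beyond the point where it is decided. The answers are thus consistent with a fixed spider of height at most $M+2n\le C$.

A correct algorithm must cause every leg to be decided. Otherwise we could give the undecided legs length $M$, and their leaves would never be visited.

**The algorithm uses at least $N$ routes.** We show that no route visits two previously unvisited leaves.

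- The leaf of a short leg is first visited when the leg is decided. This happens at most once per route.
- Two long legs have total length greater than $C$.
- Suppose a route creates a short leg of length $y$ and also reaches the end of a long leg of length $C-x+1$. The long leg was decided in this route or an earlier one, so $x\le y$. The two lengths sum to at least $C+1$, which is impossible.

**The optimum is $n$.** By (6), a route visits at most two leaves, so $\mathrm{OPT}\ge n$.

For the converse, pair each long leg of length $C-x+1$ having $x>h_0$ with the short leg of length $x-1$. Different long legs have different values of $x$, so these pairs are disjoint. Each pair has total length exactly $C$.

An odd number of legs remain, and at most one of them is long. Leave one of them alone, choosing the long one if it exists. Pair the others arbitrarily; any two short legs fit in one route. We obtain $n-1$ pairs and one single leg, so $\mathrm{OPT}=n$. ∎

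**Remark.** The coefficient $1/4$ in the height bound of Theorem 2 cannot be reduced. Suppose the height is at most $\alpha C$ with $\alpha<1$. The edges first traversed by the depth-first tour between $f_i$ and $f_{i+1}$ have total weight
$$w([f_i,f_{i+1}])-d(f_i)>(1-\alpha)C.$$
These $k-1$ edge sets are disjoint, and the whole tree weighs at most $C\cdot\mathrm{OPT}$. Hence $|\mathrm{PDFS}|\le\lceil\mathrm{OPT}/(1-\alpha)\rceil$. For $\alpha<1/2$, the asymptotic ratio is below 2.

## 4. Proof of Theorem 3

Hiding a long path among short ones is a standard device in exploration lower bounds; see, for example, [1]. We apply it at a sequence of separated scales. At each scale the short paths exactly fill one route.

**The tree.** Choose integers $q\ge2$ and $L\ge1$. For $j=1,\dots,n$, put
$$\ell_j=(q+1)^j,\qquad p_j=q\,\ell_j .$$
Then $p_{j-1}<\ell_j$ for $j\ge2$. Let $C=L+p_n$ and $B=2C$.

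Take a path of unit edges from $r$, called the *spine*. It passes through vertices $u_n,u_{n-1},\dots,u_1$ with $d(u_j)=C-p_j$, and it ends at $u_1$. At each $u_j$, attach $q$ paths of length $\ell_j$. Their ends are the *leaves of level $j$*.

The set of all leaves of level $j$ has $w=(C-p_j)+q\ell_j=C$. So one route can visit all of them, and such a route can use no edge outside their root paths.

A route visiting leaves of levels $i<j$ would use edges of total weight at least
$$d(u_{j-1})+\ell_j=C-p_{j-1}+\ell_j>C.$$
So no route visits leaves of two different levels. It follows that $\mathrm{OPT}=n$.

**The port numbering.** At each vertex other than the root, port 0 leads to the parent, and the downward ports are numbered from 1. For $j\ge2$, the vertex $u_j$ has $q+1$ downward ports. Choose the one that continues the spine uniformly at random, independently for each $j$.

Fix a deterministic algorithm that completes the exploration under all these numberings. Let $K_j\ge1$ be the number of its routes that visit a leaf of level $j$.

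**Lemma 7.** For $j\ge2$, $\Pr[K_j=1]\le 2/(q+1)$.

*Proof.* Condition on the port numbers at all vertices other than $u_j$. Say that a downward port of $u_j$ is *probed* when the robot first reaches distance $\ell_j$ from $u_j$ through that port. Every such port is eventually probed.

The spine from $u_j$ to $u_{j-1}$ has length $p_j-p_{j-1}>(q-1)\ell_j\ge\ell_j$. Hence, until a port is probed, what the robot sees behind it does not depend on whether it continues the spine.

Let $I_x$ be the input in which port $x$ continues the spine. Let $\rho(x)\in\{1,\dots,q+1\}$ be the position of $x$ in the order in which the ports are probed on $I_x$.

We claim that $\rho$ is injective. For $x\ne y$, the executions on $I_x$ and $I_y$ make the same moves up to and including the first move that probes $x$ or $y$. Say this move probes $x$ and is the $t$-th probe at $u_j$. Then $\rho(x)=t$ and $\rho(y)>t$. Thus $\rho$ is a permutation, and the position of the spine in the probing order is uniformly distributed.

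Now suppose $K_j=1$. Then one route $R$ visits all $q$ leaves of level $j$, and no other route visits any of them. So all $q$ ports leading to these leaves are probed during $R$. The route $R$ uses no edge of the spine below $u_j$, so the spine is probed either before $R$ or after $R$. Its position is therefore $1$ or $q+1$, which has probability $2/(q+1)$. ∎

Let $K$ be the number of routes that visit a leaf. No route serves two levels, so $K=\sum_jK_j$. By Lemma 7,
$$\mathbb E[K]\ge1+(n-1)\Bigl(2-\frac2{q+1}\Bigr)=2n-1-\frac{2(n-1)}{q+1}.\tag{7}$$

For a randomized algorithm that finishes almost surely, apply (7) after fixing its random bits, and then average over those bits. It follows that for some fixed port numbering, (7) holds with the expectation taken over the algorithm's randomness alone.

Choose $q$ so that $2(n-1)/(q+1)\le\varepsilon/2$. This proves the bound on the number of routes.

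Every route counted by $K$ passes through $u_n$, so it has length at least $2L$. Also $\mathrm{LOPT}\le nB=2n(L+p_n)$. For the same port numbering,
$$\frac{\mathbb E[\text{total length}]}{\mathrm{LOPT}}\ \ge\ \frac{2n-1-\varepsilon/2}{n}\cdot\frac{L}{L+p_n}.$$
Since $p_n$ does not depend on $L$, the right side is at least $2-1/n-\varepsilon$ for large $L$. This proves Theorem 3. ∎
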